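\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dbcoh}{D^b_{\!\mathrm{coh}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
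\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Supports of admissible subcategories]{Betti numbers and birational types of supports of admissible subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be the support of an admissible subcategory in the derived category of a smooth proper variety $X$, with $Z \neq X$. Pirozhkov proved, in characteristic zero, that the fibers of a morphism from $Z$ to an abelian variety have no isolated points. We strengthen this, in any characteristic: $Z$ is covered by finite images of connected positive-dimensional proper schemes with vanishing first Betti number. We then determine the birational types of irreducible supports in characteristic zero: a variety is birational to such a $Z$ if and only if it is a rational curve or has dimension at least two. For example, there is an exceptional sheaf on a rational threefold whose whole support is birational to an abelian surface.
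\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth proper variety over an algebraically closed field $\kk$. The \emph{support} of an admissible subcategory $\cA \subset \Dbcoh(X)$ is the union $Z$ of the supports of its objects. It is a closed subset, which we give the reduced structure. Subcategories with $Z \neq X$ arise from blow-ups and flips, and by a theorem of Kawatani and Okawa~\cite{KO} they occur in every semiorthogonal decomposition of a variety with a nonzero canonical form. It is natural to ask what $Z$ can be.

Pirozhkov found two constraints. First, the one-dimensional irreducible components of $Z$ are rational curves~\cite{Pir25}. Second, in characteristic zero, the fibers of a morphism from $Z$ to an abelian variety have no isolated points, and an irreducible component that meets the others in a finite set has no generically finite morphism to an abelian variety~\cite[Thm.~1.1]{Pir26}. We show that both are consequences of one topological statement, valid in all characteristics. Write $b_1(W) = \dim H^1(W, \QQ_\ell)$ for a fixed prime $\ell \neq \operatorname{char} \kk$.

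\begin{theorem}[see Theorem~\ref{thm:betti} and Corollary~\ref{cor:fibers}]
\label{thm:intro_betti}
Let $\kk$ have arbitrary characteristic, and let $Z \neq X$ be the support of an admissible subcategory of $\Dbcoh(X)$.
\begin{enumerate}
\item Every closed point of $Z$ lies in the image of a finite unramified morphism $W \to Z$, where $W$ is a connected proper scheme with $\dim W > 0$ and $b_1(W) = 0$.
\item Write $Z = Z' \cup Z''$ with $Z'$ and $Z''$ closed, and let $g\colon Z' \to G$ be a morphism to an abelian variety such that $g(Z' \cap Z'')$ is finite. Then every irreducible component of a fiber of $g$ that is not contained in $Z''$ is a rational curve or has dimension at least two.
\end{enumerate}
\end{theorem}

The two claims of~\cite[Thm.~1.1]{Pir26} follow from part (2) by taking $Z'' = \varnothing$, or by taking $Z'$ to be an irreducible component. The case $G = 0$ is the theorem on curves from~\cite{Pir25}.

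The theorem on curves is a birational statement. One might hope that the theorem on abelian varieties is also birational, so that an irreducible support never has a resolution of maximal Albanese dimension. Our second result shows that this is false, and that in dimension at least two there is no birational constraint of any kind.

\begin{theorem}[see Theorem~\ref{thm:realization}]
\label{thm:intro_realization}
Let $\operatorname{char}\kk = 0$ and let $Y$ be a projective variety. The following are equivalent:
\begin{enumerate}
\item $Y$ is birational to the support $Z \neq X$ of an admissible subcategory of $\Dbcoh(X)$, for some smooth proper variety $X$;
\item $Y$ is a rational curve or $\dim Y \geq 2$.
\end{enumerate}
In this case one can take $X$ projective and rational of dimension $\dim Y + 1$, and the subcategory generated by one exceptional sheaf. Moreover, one can arrange that the normalization of $Z$ has a birational morphism to $Y$.
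\end{theorem}

Here $Z$ is the whole support; in particular, it is irreducible. It is singular in general, as Theorem~\ref{thm:intro_betti} requires. We do not classify supports up to isomorphism, and we prove Theorem~\ref{thm:intro_realization} only in characteristic zero.

The proof of Theorem~\ref{thm:intro_betti} starts, as in~\cite{Pir25, Pir26}, from the projection of a skyscraper sheaf and the rigidity principle of~\cite{KO}. We apply that principle only to torsion line bundles, which extend to every infinitesimal thickening. An object invariant under such a line bundle comes from a cyclic cover, as in~\cite{BM}. The new step is to lift the projection to this cover, shrink the cover to the support of the lift, and repeat. The process is reminiscent of the tower construction of Papakyriakopoulos~\cite{Pap}, and it stops at a scheme with $b_1 = 0$.

For Theorem~\ref{thm:intro_realization} we present $Y$ as the spectral cover of a matrix, in the sense of~\cite{BNR}, over a rational base. The spectral sheaf has no higher self-extensions, and each first-order deformation that moves its support can be killed by blowing up a point. The difficulty lies in the deformations that fix the characteristic polynomial. For a general matrix of linear forms in at least three variables, the characteristic polynomial determines the matrix up to conjugation and finite ambiguity~\cite{RV}, but our matrices are very special. The key input is a conjugation by a diagonal matrix of rational functions of high degree. It leaves so few deformations of this kind that they can be killed at singular points of the support, without creating new components.

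\textbf{Outline}. Section~\ref{sec:covers} lifts projections of skyscraper sheaves to \'etale covers, and Section~\ref{sec:betti} proves Theorem~\ref{thm:intro_betti}. Section~\ref{sec:spectral} gives a criterion for producing an exceptional sheaf from a spectral cover, and Section~\ref{sec:realization} proves Theorem~\ref{thm:intro_realization}.

\section{\'Etale covers of infinitesimal thickenings}
\label{sec:covers}

In this section and the next one, $X$, $\cA$ and $Z \neq X$ are as in Theorem~\ref{thm:intro_betti}. Fix a closed point $p \in Z$ and consider the triangle
\[ B \to \OO_p \xrightarrow{\ \eta\ } A \to B[1], \qquad A \in \cA, \quad B \in {}^\perp\cA. \]

\begin{lemma}[{cf.~\cite[Sec.~3]{Pir25}}]
\label{lem:support}
The morphism $\eta$ is nonzero, and $\supp(A)$ is not a finite set.
\end{lemma}

\begin{proof}
Since $p \in Z$, there is a nonzero morphism from $\OO_p$ to an object of $\cA$. It factors through $\eta$, so $\eta \neq 0$. The component $B_0 \in {}^\perp\cA$ of $\OO_X$ is isomorphic to $\OO_X$ outside $Z$, so $\supp(B_0) = X$. If $\supp(A)$ were finite, then $B_0^\vee \otimes A$ would be a nonzero object with finite support. This would give $\RHom(B_0, A) \neq 0$, a contradiction.
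\end{proof}

For a Noetherian formal scheme $\fW$, let $D(\fW)$ be the bounded derived category of the abelian category of coherent sheaves annihilated by some ideal of definition. Every object of $D(\fW)$ is a pushforward from some infinitesimal thickening $R \subset \fW$ of $\fW_{\mathrm{red}}$. Idempotents split in $D(\fW)$ by~\cite{BS}. For $\fW = X$ we recover $\Dbcoh(X)$. We use two types of morphisms $q\colon \fW' \to \fW$.
\begin{enumerate}
\item[(a)] \emph{The completion along a closed subset.} Here $q_*$ is fully faithful, and its image consists of the objects supported on that subset. This is a standard consequence of the Artin--Rees lemma; see~\cite[1.15]{Kel} and~\cite[Sec.~3]{Pir25}.
\item[(b)] \emph{A finite \'etale cover.} Here $q_*$ is faithful, because $q^*q_* \to \mathrm{id}$ is a split epimorphism of functors. Finite \'etale covers of $\fW_{\mathrm{red}}$ extend uniquely to $\fW$.
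\end{enumerate}

\begin{definition}
A \emph{lift} of $\eta$ consists of a composition $f\colon \fW \to X$ of morphisms of types (a) and (b), a point $w \in W := \fW_{\mathrm{red}}$ over $p$, and a morphism $\eta'\colon \OO_w \to A'$ in $D(\fW)$, such that $f_*\eta'$ is isomorphic to $\eta$ and $\supp(A') = W$. We call $W$ the \emph{support} of the lift.
\end{definition}

Completing $X$ along $\supp(A)$ gives a first lift. For any lift, $W \to Z$ is finite and unramified with image $\supp(A)$, so $W$ is proper and $\dim W > 0$. Include $\eta'$ in a triangle $B' \to \OO_w \to A'$. Then $f_*B' \simeq B$, and since $f_*$ is faithful, $\Ext^*(B', A') = 0$. Consequently:
\begin{equation}
\label{eq:unique}
\text{an endomorphism of $A'$ is determined by its composition with $\eta'$.}
\end{equation}
In particular $W$ is connected: the projector of $A'$ onto a connected component not containing $w$ would kill $\eta'$.

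\begin{lemma}
\label{lem:torsion}
Suppose that the support of a lift has $b_1(W) \neq 0$. Then for some $n = \ell^i$ there is a $\mu_n$-torsor $q\colon \fW' \to \fW$, nontrivial over $W$, whose associated line bundle $L$ satisfies $\Ext^*(B', A' \otimes L) = 0$.
\end{lemma}

\begin{proof}
Write $A'$ as the pushforward of $E \in \Dbcoh(R)$ for a thickening $W \subset R \subset \fW$. The scheme $R$ is proper. Hence the fppf Picard functor of $R$ is a group scheme $\Pic(R)$, locally of finite type~\cite{Mur}, and its torsion points lie in a subgroup scheme $\Pic^\tau(R)$ of finite type~\cite[Exp.~XIII, Thm.~4.7]{SGA6}. For a line bundle $N$ on $R$ we have
\[ \RHom_X(B, f_*(E \otimes N)) \simeq \mathrm{R}\Gamma(R, f^*B^\vee \otimes E \otimes N). \]
The vanishing of this complex is an open condition in families of line bundles. A universal line bundle exists fppf-locally on $\Pic(R)$, so the condition defines an open subset $\Omega \subset \Pic(R)$. It contains the identity.

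The group $H^0(R, \OO_R^*)$ is $\ell$-divisible, so for $n = \ell^i$ the Kummer sequence gives
\[ \Pic(R)[n] = H^1(R, \mu_n) = H^1(W, \mu_n). \]
Since $b_1(W) \neq 0$, the group $\Pic(R)[\ell^\infty]$ is infinite. Its closure is a positive-dimensional algebraic group, so $\Omega$ contains a nontrivial element of $\Pic(R)[\ell^\infty]$. Extend the corresponding torsor to $\fW$. The required vanishing follows because $f_*$ is faithful.
\end{proof}

\begin{proposition}
\label{prop:step}
Suppose that the support of a lift has $b_1(W) \neq 0$. Then there is another lift whose support admits a finite surjective morphism to $W$ over $X$ that is not an isomorphism.
\end{proposition}

\begin{proof}
Take $q$ and $L$ from Lemma~\ref{lem:torsion}. We have a trivialization of $L^n$ and a tautological trivialization of $q^*L$, which deck transformations multiply by $n$-th roots of unity. A point $w' \in \fW'$ over $w$ gives an isomorphism $e\colon \OO_w \to \OO_w \otimes L$ with $e^n = 1$.

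Since $\Hom(B', A' \otimes L) = 0$, there is a morphism $\sigma\colon A' \to A' \otimes L$ with $\sigma \eta' = (\eta' \otimes L) e$. Its $n$-th iterate $A' \to A' \otimes L^n = A'$ fixes $\eta'$, so it is the identity by~\eqref{eq:unique}. Therefore $\theta := q^*\sigma$ is an automorphism of $q^*A'$ with $\theta^n = 1$, and we have a decomposition
\[ q^*A' = \bigoplus_{\zeta \in \mu_n} A_\zeta \]
according to the eigenvalues of $\theta$. The deck group permutes the summands simply transitively. The composition
\[ q_*A_1 \to q_*q^*A' \xrightarrow{\ \mathrm{tr}\ } A' \]
is an isomorphism, since its pullback to $\fW'$ is this decomposition.

The morphism $\OO_{w'} \subset q^*\OO_w \to q^*A'$ is fixed by $\theta$, so it defines $\eta''\colon \OO_{w'} \to A_1$. By naturality of the trace, the isomorphism above identifies $q_*\eta''$ with $\eta'$. Completing $\fW'$ along $\supp(A_1)$, we obtain a new lift. Its support maps onto $W$. If this map were an isomorphism, the torsor would have a section over $W$.
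\end{proof}

\section{Proof of the first theorem}
\label{sec:betti}

\begin{theorem}
\label{thm:betti}
For every closed point $p \in Z$ there are a connected proper scheme $W$ with $\dim W > 0$ and $b_1(W) = 0$, and a finite unramified morphism $f\colon W \to Z$ whose image contains $p$.
\end{theorem}

\begin{proof}
It suffices to find a lift whose support has $b_1 = 0$. If there is none, Proposition~\ref{prop:step} gives an infinite sequence of supports of lifts
\[ \dots \to W_3 \to W_2 \to W_1, \]
where all arrows are finite and surjective and none is an isomorphism. Let $f_j\colon W_j \to X$ be the structure maps, and put
\[ \delta_j = \sum_\xi\, [\kappa(\xi) : \kappa(f_j(\xi))], \]
where $\xi$ runs over the generic points of the irreducible components of $W_j$.

The sheaf $\mathcal{H} = \bigoplus_i \mathcal{H}^i(A)$ is the pushforward of a coherent sheaf with full support on a thickening of $W_j$. Hence every $f_j(\xi)$ is an associated point of $\mathcal{H}$, and
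\[ \delta_j \leq \sum_{x \in \operatorname{Ass} \mathcal{H}} \dim_{\kappa(x)} \mathcal{H} \otimes \kappa(x). \]
On the other hand, each generic point of $W_j$ is the image of a generic point of $W_{j+1}$. Thus $\delta_{j+1} \geq \delta_j$, and equality holds only if $W_{j+1} \to W_j$ is birational.

So for some $j_0$ all $W_j$ with $j \geq j_0$ are reduced, finite and birational over $W_{j_0}$. Their structure sheaves form a strictly increasing chain of submodules in the structure sheaf of the normalization of $W_{j_0}$. This is impossible, as the normalization is finite.
\end{proof}

\begin{corollary}
\label{cor:fibers}
Let $Z = Z' \cup Z''$ with $Z'$, $Z''$ closed, and let $g\colon Z' \to G$ be a morphism to an abelian variety with $g(Z' \cap Z'')$ finite. If $C \not\subset Z''$ is an irreducible component of a fiber of $g$, then $C$ is a rational curve or $\dim C \geq 2$.
\end{corollary}

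\begin{proof}
All cohomology groups below have coefficients in $\QQ_\ell$. Choose $p \in C$ outside $Z''$ and outside the other components of the fiber. Take $f\colon W \to Z$ from Theorem~\ref{thm:betti}, and put $W' = f^{-1}(Z')$, $W'' = f^{-1}(Z'')$, with the reduced structures.

Since $H^1(W) = 0$, the Mayer--Vietoris sequence shows that $H^1(W') \to H^1(W' \cap W'')$ is injective. The image of $W' \cap W''$ in $G$ is finite, so the pullback $H^1(G) \to H^1(W')$ is zero. A nonconstant map from a smooth projective curve to $G$ induces a nonzero homomorphism from its Jacobian, and thus a nonzero map on $H^1$. Therefore $g f$ contracts every curve in $W'$, and hence every irreducible closed subset of $W'$.

Let $V$ be an irreducible component of $W$ with $p \in f(V)$. It has positive dimension, since $W$ is connected and $\dim W > 0$. It lies in $W'$, since $p \notin Z''$. Thus $f(V) \subset C$ and $\dim C \geq 1$.

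If $\dim C = 1$, then $V$ is a curve, and it meets the other components of $W$ in a finite set. The Mayer--Vietoris sequence gives $H^1(V) = 0$. This group surjects onto $H^1$ of the normalization of $V$, so $V$ is rational, and so is $C = f(V)$.
\end{proof}

\begin{remark}
The corollary shows that $Z$ cannot be a bielliptic surface, or any surface fibered in curves of positive genus over a curve of positive genus. The Albanese fibers of such a surface need not have isolated points.
\end{remark}

\section{Exceptional sheaves on spectral covers}
\label{sec:spectral}

From now on $\operatorname{char} \kk = 0$. Let $S$ be a smooth projective variety of positive dimension, and let $L$ be a line bundle on $S$, such that
\[ H^{>0}(S, \OO_S) = H^{>0}(S, L) = 0. \]
Put $U = H^0(S, L)$ and $\Mat = \Mat_m(\kk)$. Let $\phi \in \Mat \otimes\, U$ be a matrix whose characteristic polynomial is irreducible over $\kk(S)$. On the total space $\rho\colon \operatorname{Tot}(L) \to S$, with tautological section $t$, define a sheaf $F$ by
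\begin{equation}
\label{eq:resolution}
0 \to (\rho^*L^{-1})^{\oplus m} \xrightarrow{\ t - \phi\ } \OO^{\oplus m} \to F \to 0.
\end{equation}
Its support is the \emph{spectral cover} $Z_0 = \{\det(t - \phi) = 0\}$. This scheme is finite and flat over $S$ with integral generic fiber, so it is integral and projective. We regard $F$ as a sheaf on the $\PP^1$-bundle $X_0 \to S$ that compactifies $\operatorname{Tot}(L)$.

We have $\rho_*F = \OO_S^{\oplus m}$, with $t$ acting as $\phi$. By~\eqref{eq:resolution}, $\RHom(F, F)$ is the two-term complex $[\phi, -]\colon \Mat \to \Mat \otimes\, U$. A constant matrix commuting with $\phi$ lies in the field $\kk(S)[\phi]$ and is algebraic over $\kk$, so it is a scalar. Hence
\begin{equation}
\label{eq:ext}
\Hom(F, F) = \kk, \qquad \Ext^1(F, F) = (\Mat \otimes\, U)/[\phi, \Mat], \qquad \Ext^{\geq 2}(F, F) = 0.
\end{equation}
For a closed point $z \in Z_0$ let $F(z)$ be the fiber of $F$, viewed as a skyscraper sheaf. The projection $F \to F(z)$ induces
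\[ \mathrm{ev}_z\colon \Ext^1(F, F) \to \Ext^1(F, F(z)) = \Hom\bigl(\ker (t - \phi)(z),\, \coker (t - \phi)(z)\bigr). \]
It sends the class of $\psi \in \Mat \otimes\, U$ to the map induced by the value of $\psi$ at $\rho(z)$.

\begin{definition}
A closed point $z \in Z_0$ is \emph{good} if $\dim F(z)$ equals the multiplicity of $Z_0$ at $z$.
\end{definition}

The dimension of $F(z)$ never exceeds the multiplicity, so smooth points of $Z_0$ are good.

\begin{proposition}
\label{prop:criterion}
Suppose that $z_1, \dots, z_N$ are distinct good points such that $\bigoplus_i \mathrm{ev}_{z_i}$ is an isomorphism. Let $\pi\colon X \to X_0$ be the blow-up of these points. Then there is an exceptional sheaf on $X$ whose support is the strict transform of $Z_0$.
\end{proposition}

\begin{proof}
Let $e_i$ be the exceptional divisors, and put
\[ Q = \bigoplus_i F(z_i), \qquad P = \bigoplus_i F(z_i) \otimes_\kk \OO_{e_i}. \]
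By~\eqref{eq:resolution} the derived pullback $\pi^*F$ is a sheaf. Let $E$ be the kernel of the surjection $\pi^*F \to P$.

Near $z_i$ the sheaf $F$ is the cokernel of a square matrix $M$ of size $s = \dim F(z_i)$ that vanishes at $z_i$. If $\varepsilon$ is a local equation of $e_i$, then $\pi^*M = \varepsilon M'$ and $E \simeq \coker M'$. Since $z_i$ is good, $\det M' = \varepsilon^{-s} \pi^*\det M$ is an equation of the strict transform of $Z_0$. This identifies the support of $E$.

As in the blow-up formula~\cite{Orl}, the sheaves $\OO_{e_i}$ are exceptional and mutually orthogonal, and $\RHom(P, \pi^*F) = 0$. Thus $\RHom(E, \pi^*F) = \RHom(F, F)$. Next, $\RHom(\pi^*F, P) = \RHom(F, Q)$ has cohomology only in degrees $0$ and $1$, and the map from $\RHom(P, P) = \Hom(Q, Q)$ identifies this space with the degree zero part. Thus $\RHom(E, P) = \Ext^1(F, Q)[-1]$. We obtain a triangle
\[ \RHom(E, E) \to \RHom(F, F) \to \Ext^1(F, Q)[-1], \]
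whose second arrow is $\bigoplus_i \mathrm{ev}_{z_i}$ in degree one. By~\eqref{eq:ext}, $\RHom(E, E) = \kk$.
\end{proof}

\section{Proof of the second theorem}
\label{sec:realization}

\begin{theorem}
\label{thm:realization}
Let $Y$ be a projective variety of dimension $d \geq 2$ over an algebraically closed field of characteristic zero. There are a smooth projective rational variety $X$ of dimension $d + 1$ and an exceptional sheaf on $X$ whose support is irreducible and has a normalization admitting a birational morphism to $Y$.
\end{theorem}

This implies Theorem~\ref{thm:intro_realization}. Indeed, an exceptional object generates an admissible subcategory with the same support, and rational curves are realized by $(-1)$-curves on rational surfaces. Points and non-rational curves are excluded by Corollary~\ref{cor:fibers} with $G = 0$.

We begin by choosing an equation for the field $K = \kk(Y)$.

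\begin{lemma}
\label{lem:model}
There are a birational morphism $Y_1 \to Y$, a finite morphism $Y_1 \to \PP^d$ of degree $m \geq 2$, and a generator $u$ of $K$ over $\kk(\PP^d)$ satisfying
\[ f(u) := a_0 u^m + a_1 u^{m-1} + \dots + a_m = 0. \]
Here the $a_i$ are linearly independent forms of the same degree $n \geq m^3$, they have no common zero, and $a_0$ is squarefree.
\end{lemma}

\begin{proof}
Blow up $Y$ to obtain $Y_1$ with a nonconstant morphism $u_0\colon Y_1 \to \PP^1$, and embed $Y_1$ as a projective variety of degree $m \geq 2$. Pairs of distinct points with the same value of $u_0$ form a family of dimension at most $2d - 1$, so a general linear subspace of codimension $d$ contains no such pair. Hence for a general linear projection $h\colon Y_1 \to \PP^d$, the function $u_0$ separates the $m$ points of a general fiber.

Choose $m + 1$ fibers of $h$, each with $m$ points, on whose union $u_0$ is injective. By interpolation, choose $R\colon \PP^1 \to \PP^1$ of degree at least $m^3$ such that the values of $u = R \circ u_0$ on these fibers are the roots of $m + 1$ linearly independent squarefree binary forms of degree $m$.

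Then $(h, u)$ maps $Y_1$ birationally onto a hypersurface $\{f = 0\} \subset \PP^d \times \PP^1$ of bidegree $(n, m)$. The number $n$ is the degree of a fiber of $u$ with respect to $h^*\OO(1)$, so $n \geq \deg R$. The coefficients of $f$ have no common zero because $h$ is finite, and they are independent by the choice of $R$. Finally, $f$ is irreducible over $\kk(u)$ and the characteristic is zero, so a general fiber of $\{f = 0\} \to \PP^1$ is reduced. A general M\"obius transformation of $u$ makes $a_0$ squarefree.
\end{proof}

Let $D = \{a_0 = 0\} \subset \PP^d$. Choose affine coordinates $x_1, \dots, x_d$ such that no component of $D$ is at infinity and $x_1$ is nonconstant on each component. We identify $U_0 = H^0(\PP^d, \OO(n))$ with the polynomials of degree at most $n$, and write $\kk(x) = \kk(\PP^d)$.

For distinct constants $\alpha_1, \dots, \alpha_m$, the elements $\lambda_j = (u - \alpha_j)^{-1}$ form a basis of $K$ over $\kk(x)$. We choose the $\alpha_j$ so that the $\lambda_j^2$ also form a basis. This is possible because the $m$ functions $\alpha \mapsto (u^{(i)} - \alpha)^{-2}$, where $u^{(i)}$ are the conjugates of $u$, are linearly independent.

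Expanding $f(u)/\prod_j (u - \alpha_j)$ in partial fractions turns the equation into
\begin{equation}
\label{eq:secular}
a_0 + \sum_j r_j \lambda_j = 0,
\end{equation}
where $a_0, r_1, \dots, r_m$ is a basis of the span of the $a_i$. This is the classical ``secular equation'' of a diagonal matrix with a rank one correction~\cite{Gol}. Namely, let $r$ be the column $(r_j)$, let $\one$ be the row $(1, \dots, 1)$, and put
\[ \Delta = \diag(\alpha_j), \qquad \phi_0 = a_0 \Delta - r\,\one. \]
By~\eqref{eq:secular}, the row $(\lambda_j)$ and the column $(r_j \lambda_j)$ are eigenvectors of $\phi_0$ with eigenvalue $a_0 u$. So the characteristic polynomial of $\phi_0$ is the irreducible polynomial
\begin{equation}
\label{eq:charpoly}
t^m + a_1 t^{m-1} + a_0 a_2 t^{m-2} + \dots + a_0^{m-1} a_m.
\end{equation}

Next we choose a function which, for our purposes, behaves like a new independent variable $T$. The substitution is the one from Nagata's proof of Noether normalization.

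\begin{lemma}
\label{lem:independent}
Let $K'$ be either $K$ or the function field of a component of $D$, and let $V \subset K'$ be a finite-dimensional $\kk$-subspace. Put $\tau = x_d + x_1^c$. For $c \gg 0$, the map $V \otimes_\kk \kk(T) \to K'$ given by $T \mapsto \tau$ is injective.
\end{lemma}

\begin{proof}
Choose a discrete valuation $\nu$ of $K'/\kk$ with $\nu(x_1) < 0$. It takes finitely many values on $V \setminus 0$, and $\nu(\tau) = c\,\nu(x_1)$ for $c \gg 0$. So for large $c$ the sets $\nu(V \tau^i \setminus 0)$, $i \geq 0$, are pairwise disjoint.
\end{proof}

We fix $c$ for which this holds in the following finitely many cases:
\begin{itemize}
\item $K' = K$, and $V$ is spanned by the subspaces $U_0 \cdot \lambda_j r_l \lambda_l$;
\item $K'$ is the function field of a component of $D$, and $V$ consists of the restrictions of the polynomials of degree at most $2n$.
\end{itemize}

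\begin{lemma}
\label{lem:bundle}
There are distinct constants $\beta_1, \dots, \beta_m$, a birational morphism $S \to \PP^d$ from a smooth projective variety, and a line bundle $L$ on $S$, equal to the pullback $L_0$ of $\OO(n)$ away from the fibers $\tau = \beta_j$, such that $H^{>0}(S, L) = 0$ and
\[ U := H^0(S, L) = U_0 \oplus \bigoplus_{j=1}^m \kk \cdot \frac{r_j}{\tau - \beta_j}. \]
\end{lemma}

\begin{proof}
Take a smooth projective birational model over $\PP^d$ on which $\tau$ is a morphism to $\PP^1$ and the zero divisor of the section $\prod_j r_j$ of $L_0^m$ has simple normal crossing support. Let $C_j = \tau^{-1}(\beta_j)$ be general fibers. They are smooth, irreducible and rational, since the fibers of $\tau$ on $\mathbb{A}^d$ are affine spaces. By Bertini's theorem, the zero divisor $\Gamma_j$ of $r_j|_{C_j}$ is a sum of smooth prime divisors, possibly with repetitions.

Blow up these summands one after another, each time regarding the summand as a subvariety of the current strict transform $\widetilde{C}_j \simeq C_j$. Write the total transform of $C_j$ as $\widetilde{C}_j + E_j$. By induction, at each stage $E_j|_{\widetilde{C}_j}$ is the sum of the centers used so far, and $r_j$ is a section of $L_0(-E_j)$. Indeed, this section vanishes on the next center, and so its pullback vanishes on the next exceptional divisor.

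Let $S$ be the final variety and put $L = L_0(\sum_j \widetilde{C}_j)$. The normal bundle of $\widetilde{C}_j$ is $\OO(-\Gamma_j)$, so there is an exact sequence
\[ 0 \to L_0 \to L \to \bigoplus_j \OO_{\widetilde{C}_j} \to 0. \]
We have $\mathrm{R}\Gamma(S, L_0) = U_0$ and $\mathrm{R}\Gamma(\OO_{\widetilde{C}_j}) = \kk$. Finally, $r_j/(\tau - \beta_j)$ is a section of $L_0(\widetilde{C}_j)$ with nonzero image in $H^0(\OO_{\widetilde{C}_j})$.
\end{proof}

Replacing $\tau$ by $T$, we regard $U$ as a subspace of $U_0 \otimes \kk(T)$. Put $\gamma = \diag\bigl((T - \beta_j)^{-1}\bigr)$ and $\phi = \gamma \phi_0 \gamma^{-1}$. Then
\begin{equation}
\label{eq:phi}
\phi_{jl} = a_0 \alpha_j \delta_{jl} - r_j\, \frac{T - \beta_l}{T - \beta_j} \in U.
\end{equation}
Thus Section~\ref{sec:spectral} applies to $(S, L, \phi)$, and the spectral cover $Z_0$ is birational to $Y$.

For $\psi \in \Mat \otimes\, U$ write $\Psi = \gamma^{-1} \psi \gamma$, a matrix with entries in $U_0 \otimes \kk(T)$. Let $\cT \subset \Mat \otimes\, U$ be the subspace of those $\psi$ for which $\mathrm{ev}_z(\psi) = 0$ at a general point $z \in Z_0$. Using the eigenvectors of $\phi_0$ and Lemma~\ref{lem:independent}, we see that $\psi \in \cT$ if and only if
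\begin{equation}
\label{eq:invisible}
\sum_{j, l} \lambda_j \Psi_{jl}\, r_l \lambda_l = 0 \quad \text{in the field } K(T).
\end{equation}

\begin{lemma}
\label{lem:bound}
We have $\dim \cT \leq m^3$.
\end{lemma}

\begin{proof}
Since $\Mat \otimes\, U_0$ has codimension $m^3$ in $\Mat \otimes\, U$, it suffices to show that it meets $\cT$ trivially. For $\psi$ in the intersection, \eqref{eq:invisible} reads
\[ \sum_{j, l} \psi_{jl}\, \frac{T - \beta_j}{T - \beta_l}\, \lambda_j r_l \lambda_l = 0. \]
The residue at $T = \beta_l$ gives $\sum_j (\beta_l - \beta_j) \psi_{jl} \lambda_j = 0$. The $\lambda_j$ are independent over $\kk(x)$, so $\psi$ is diagonal. What remains is $\sum_j \psi_{jj} r_j \lambda_j^2 = 0$. The $\lambda_j^2$ are independent as well, so $\psi = 0$.
\end{proof}

Let $D^\circ \subset D \cap \mathbb{A}^d$ be the set of smooth points of $D$ over which $S \to \PP^d$ is an isomorphism and at which $\tau \neq \beta_j$ for all $j$. It is open and dense in $D$. The column $r$ does not vanish anywhere on $D$, so for $y \in D^\circ$ the matrix $\phi_0(y) = -r(y)\one$ has rank one. Let $z(y) \in Z_0$ be the point over $y$ with $t = 0$. Then $\dim F(z(y)) = m - 1$. The functions $t$ and $a_0$ are part of a system of local coordinates at $z(y)$, and not all of $a_1, \dots, a_m$ vanish at $y$. Hence~\eqref{eq:charpoly} has multiplicity $m - 1$ at $z(y)$, and $z(y)$ is a good point.

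\begin{proposition}
\label{prop:detect}
If $\psi \in \cT$ and $\mathrm{ev}_{z(y)}(\psi) = 0$ for all $y \in D^\circ$, then $\psi \in [\phi, \Mat]$.
\end{proposition}

\begin{proof}
First we show that $\psi$ is a commutator with a matrix over $\kk(T)$. Let $\epsilon_1, \dots, \epsilon_m$ be the standard basis of columns. The hypothesis says that, after setting $T = \tau$, each column $\Psi(\epsilon_l - \epsilon_1)$ is proportional to $r$ along $D^\circ$. Apply Lemma~\ref{lem:independent} to the $2 \times 2$ minors expressing this. As $D$ is reduced, the two columns are proportional on the scheme $D \otimes \kk(T)$.

Since $r$ vanishes nowhere on $D$, the ratio is a regular function on $D \otimes \kk(T)$. A hypersurface in $\PP^d$ with $d \geq 2$ has only constant regular functions, so the ratio lies in $\kk(T)$. Therefore
\[ \Psi = r\, \xi + a_0 N + w\, \one, \]
where $\xi$ is a row over $\kk(T)$, $N$ is a matrix over $\kk(T)$, and $w$ is a column over $U_0 \otimes \kk(T)$. Changing $w$, we may assume that $N$ has zero diagonal.

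Choose a matrix $M_0$ over $\kk(T)$ as follows: its off-diagonal entries are determined by $[M_0, \Delta] = N$, and then its diagonal entries by $\one M_0 = \xi$. We have
\[ [M_0, \phi_0] = a_0 N - M_0 r\, \one + r\, \xi, \]
so $\Psi - [M_0, \phi_0] = w' \one$ for a column $w'$ over $U_0 \otimes \kk(T)$. Both $\Psi$ and $[M_0, \phi_0]$ satisfy~\eqref{eq:invisible}. By~\eqref{eq:secular} this gives $a_0 \sum_j \lambda_j w'_j = 0$, and hence $w' = 0$. Thus $\psi = [M, \phi]$ with $M = \gamma M_0 \gamma^{-1}$.

It remains to see that $M$ can be taken constant. Extend $a_0, r_1, \dots, r_m$ to a basis of $U_0$. In an element of $U$, the coefficient of $a_0$ is constant, and the coefficient of $r_j$ lies in $\kk + \kk (T - \beta_j)^{-1}$. The coefficient of $a_0$ in $\psi$ is $[M, \Delta]$, so the off-diagonal entries of $M$ are constant. Subtracting them, we may assume that $M = \diag(\mu_j)$. For $j \neq l$, formula~\eqref{eq:phi} now gives
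\[ \psi_{jl} = -(\mu_j - \mu_l)\, r_j\, \frac{T - \beta_l}{T - \beta_j}. \]
Hence $(\mu_j - \mu_l)(T - \beta_l)$ is a polynomial of degree at most one. By symmetry so is $(\mu_j - \mu_l)(T - \beta_j)$. It follows that $\mu_j - \mu_l$ is constant, so $M$ is the sum of a constant matrix and a scalar one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Let $\overline{\cT}$ be the image of $\cT$ in $\Ext^1(F, F)$. By Lemma~\ref{lem:bound} and Proposition~\ref{prop:detect}, we can choose distinct points $y_1, \dots, y_s \in D^\circ$ with $s \leq m^3$ such that the map
\[ \mathrm{ev} = \bigoplus_{i=1}^s \mathrm{ev}_{z(y_i)}\colon \Ext^1(F, F) \to \bigoplus_{i=1}^s \Ext^1(F, F(z(y_i))) \]
is injective on $\overline{\cT}$. Since $s \leq n$, these points impose independent conditions on $U_0$. A matrix in $\Mat \otimes\, U_0$ can therefore take arbitrary values at them, and $\mathrm{ev}$ is surjective.

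The kernel of $\mathrm{ev}$ meets $\overline{\cT}$ trivially. So each nonzero element of this kernel has nonzero image under $\mathrm{ev}_z$ for a general smooth point $z \in Z_0$. At a smooth point the target of $\mathrm{ev}_z$ is one-dimensional. Adding such points one at a time, we reach a finite set of good points for which the total evaluation map is an isomorphism.

Proposition~\ref{prop:criterion} gives an exceptional sheaf on a blow-up $X$ of $X_0$, supported on the strict transform $Z$ of $Z_0$. The variety $X$ is smooth, projective and rational, of dimension $d + 1$. The normalization of $Z$ is birational to $Y_1$ over $\PP^d$. As $Y_1$ is finite over $\PP^d$, this birational map is a morphism, and we compose it with $Y_1 \to Y$.
\end{proof}

We finish with an example showing the limits of Theorem~\ref{thm:intro_betti}.

\begin{example}
Let $Y$ be an abelian variety of dimension at least two, and let $E$ be the sheaf from Theorem~\ref{thm:realization}, with support $Z$. The normalization of $Z$ maps birationally onto $Y$. Thus neither~\cite[Thm.~1.1]{Pir26} nor Corollary~\ref{cor:fibers} extends to rational maps, or to morphisms defined on the normalization, even when the support is irreducible. Likewise, the scheme $W$ in Theorem~\ref{thm:betti} cannot be required to be normal: a connected normal $W$ passing through a general point of $Z$ would map nontrivially to $Y$, and so would have $b_1(W) > 0$.

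Finally, pull $E$ back to an embedded resolution of $Z$. The result is an exceptional object whose support has a smooth irreducible component mapping birationally onto $Y$. So the condition on $Z' \cap Z''$ in Corollary~\ref{cor:fibers} cannot be omitted.
\end{example}

\end{document}
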